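\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem*}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\instance}[1]{~\par Instance: #1\par}
\newcommand{\decision}[1]{Decision: #1}
\DeclareMathOperator{\bHom}{\mathbf{Hom}}
\DeclareMathOperator{\Mix}{Mix}
\DeclareMathOperator{\NF}{NonFlat}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\bH}{\mathbf{H}}

\begin{document}

\title[A short proof that mixing is hard]{A short proof that mixing is hard for
triangle-free reflexive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

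\begin{abstract}
A theorem of Kim, Lee and Siggers says that, for a connected triangle-free reflexive
graph $H$ with a cycle, it is $\coNP$-complete to decide whether the Hom-graph
$\bHom(G,H)$ of a given reflexive graph $G$ is connected. We give a short,
self-contained proof. It is a reduction from 1-in-3 satisfiability with one gadget,
the third power of a shortest cycle of $H$, and it uses no homology. The same tools
show that it is $\NP$-complete to decide whether $G$ has a homologically nontrivial
homomorphism to $H$, for every reflexive graph $H$ whose clique complex has nonzero
first homology group. This is the second theorem of Kim, Lee and Siggers, without
their hypothesis that the group is free.
\end{abstract}

\maketitle

\section{Introduction}

Reconfiguration problems ask how the solutions of a combinatorial problem are linked
by small changes; the survey \cite{Nishimura} describes many of them. For graph
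homomorphisms these links are recorded by the Hom-graph. We write $u\sim v$ when $u$
and $v$ are adjacent. A \emph{homomorphism}, or \emph{$H$-colouring}, $\phi:G\to H$
is a map of vertices that sends edges to edges. The \emph{Hom-graph} $\bHom(G,H)$ has
these maps as its vertices, with $\phi\sim\psi$ when $\phi(u)\sim\psi(v)$ for all
$u\sim v$ in $G$. For a fixed graph $H$, the mixing problem is the following.

\begin{problem*}[$\Mix(H)$]
\instance{A graph $G$.}
\decision{Does $\bHom(G,H)$ have only one component?}
\end{problem*}

Cereceda, van den Heuvel and Johnson \cite{CvdHJ} proved that $\Mix(K_3)$ is
$\coNP$-complete, and Brewster and Moore \cite{BM} did the same for all loopless odd
cycles. Both papers study how the cycles of $G$ wind around the target. Using
homotopy in place of winding, Wrochna \cite{Wrochna} showed that for loopless
square-free $H$ one can decide in polynomial time whether two given $H$-colourings
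lie in the same component. Lee, Noel and Siggers \cite{LNS} found such an algorithm
for triangle-free $H$ when $G$ and $H$ are \emph{reflexive}, that is, have all their
loops. Kim, Lee and Siggers then settled the complexity of mixing in this setting.

\begin{theorem}[\cite{KLS}]\label{thm:mix}
If $H$ is a connected triangle-free reflexive graph that contains a cycle, then
$\Mix(H)$ is $\coNP$-complete.
\end{theorem}

The instances here are reflexive, as they are in the algorithm from which \cite{KLS}
gets membership in $\coNP$; see also the statement of the theorem in \cite{MSS}.
Hardness for reflexive instances implies hardness for arbitrary ones. Trees and
disconnected targets are trivial: every instance mixes in the first case, and none
does in the second.

The proof in \cite{KLS} goes through a second problem. Let $H_1(\bH)$ be the first
integral homology group of the clique complex $\bH$ of $H$. An $H$-colouring of $G$
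is \emph{flat} if the image of each cycle of $G$ is zero in $H_1(\bH)$.

\begin{problem*}[$\NF(H)$]
\instance{A graph $G$.}
\decision{Does $G$ have an $H$-colouring that is not flat?}
\end{problem*}

The main technical result of \cite{KLS} is that $\NF(H)$ is $\NP$-hard when
$H_1(\bH)$ is free and nontrivial. The reduction is assembled from cylinders whose
ends are pinched and identified. Unwanted cycles are then coned off, and a homology
basis of the result is found with the K\"unneth formula, excision and
Mayer--Vietoris sequences.

We prove Theorem~\ref{thm:mix} directly, with a single gadget that needs none of
this. The only outside results we use are the $\NP$-completeness of 1-in-3
satisfiability and the uniqueness of reduced words in a free group. A separate short
argument then gives the result on $\NF(H)$, with freeness removed.

\begin{theorem}\label{thm:NF}
If $H$ is a reflexive graph with $H_1(\bH)\neq 0$, then $\NF(H)$ is $\NP$-complete.
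\end{theorem}

Several of our ideas come from earlier work. From \cite{KLS} we keep the plan of
writing one special cycle as a sum of three others, exactly one of which can wind.
Lemma~\ref{lem:crit}, and the observation that a tightly wound cycle cannot move, are
known from \cite{LNS,Wrochna}; we include their proofs. Gluing powers of a graph
along coordinate maps is the usual long code reduction for constraint satisfaction
problems \cite{BBKO}. Studying a map from a power of a cycle through its axes, and
bounding the number of axes that wind, is the method of \cite{KOWZ,AFOTW} for promise
colouring. Lemma~\ref{lem:gadget} is an easy relative of the theorem that surjective
polymorphisms of reflexive cycles are essentially unary \cite{LLP}, a property that
Chen \cite{Chen} showed makes surjective homomorphism problems hard. In
Section~\ref{sect:nonflat}, the use of partial solutions on all small sets of
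variables follows Barto and Kozik \cite{BK}, and the decoding resembles the flat
extension argument for moment matrices in \cite{GRT}.

\section{Outline of the proof and of the construction}

When $H$ is triangle-free, $\bHom(G,H)$ is disconnected exactly when some
$H$-colouring takes a closed walk of $G$ to a non-contractible walk. So we need a
graph $G_*$ that has such a colouring exactly when a given instance of 1-in-3
satisfiability has a solution.

Let $Z$ be a shortest cycle of $H$. The gadget is the torus $Z^3$, with its three
axes and its diagonal. If an $H$-colouring of $Z^3$ winds an axis, then it winds it
tightly, and this forces the colouring to depend on that coordinate alone. Thus
either nothing winds, or the diagonal and exactly one axis do. We take one torus for
each clause, glue together the axes that stand for the same variable, and glue
together all the diagonals. Every gluing passes through the origin, so the axes
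generate all closed walks of $G_*$ and there are no other cycles to control.

We work with homotopy because homology does not detect contractibility. If $A$ and
$B$ are cycles of a triangle-free graph that meet in one vertex, then the walk
$ABA^{-1}B^{-1}$ is zero in homology but is not contractible. (So Lemma~4.5 in the
arXiv version of \cite{KLS} does not hold as stated. The proof below avoids this
step.)

Section~\ref{sect:homotopy} collects three standard facts about walks, and
Section~\ref{sect:essential} uses them to restate the mixing problem. The gadget is
in Section~\ref{sect:gadget} and the proof of Theorem~\ref{thm:mix} is completed in
Section~\ref{sect:main}. Section~\ref{sect:nonflat} is needed only for
Theorem~\ref{thm:NF}.

\section{The homotopy of walks in a graph}\label{sect:homotopy}

From now on all graphs are finite and reflexive. Cycles have at least three vertices.
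In a product $A\times B$ we have $(a,b)\sim(a',b')$ when $a\sim a'$ and $b\sim b'$.

A \emph{walk} of length $\ell$ is a sequence $W=(v_0,\dots,v_\ell)$ with
$v_{i-1}\sim v_i$ for all $i$. We write $W^{-1}$ for its reverse, and write
concatenation as a product. Two walks are \emph{homotopic} if they are linked by a
sequence of the following replacements of subwalks:
\[
 (a,a)\leftrightarrow(a), \qquad
 (a,b,c)\leftrightarrow(a,c)\quad\text{for pairwise adjacent } a,b,c.
\]
The vertices $a,b,c$ need not be distinct. Homotopy keeps the ends of a walk fixed,
and is respected by products, reversal and homomorphisms. A closed walk is
\emph{contractible} if it is homotopic to a walk of length $0$, and is
\emph{essential} otherwise. As $(a,b,a)$ is contractible, so is every walk $WW^{-1}$.
Closed walks $W$ and $W'$ are \emph{conjugate} if $W$ is homotopic to $PW'P^{-1}$ for
some walk $P$; they are then both contractible or both essential.

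\begin{fact}\label{fact:gen}
Let $o$ be a vertex of $G$, and for each vertex $v$ let $P_v$ be a walk from $o$ to
$v$. Every closed walk $W$ of $G$ is conjugate to a product of walks of the form
$C_{uv}=P_u\,(u,v)\,P_v^{-1}$ with $u\sim v$.
\end{fact}
\begin{proof}
Multiply the $C_{uv}$ over the steps $(u,v)$ of $W$, and cancel each $P_v^{-1}P_v$.
\end{proof}

\begin{fact}\label{fact:prod}
Two walks in a product of graphs are homotopic if their projections to each factor
are homotopic.
\end{fact}
\begin{proof}
By induction we may assume that the product is $A\times B$. If $a\sim a'$ and
$b\sim b'$, then $\{a,a'\}\times\{b,b'\}$ is a clique. So any step can be split into
a step in $A$ and a step in $B$, and two such steps can be interchanged. Hence any
walk is homotopic to the walk that first follows its projection to $A$ and then
follows its projection to $B$. Homotopies of the projections can be carried out on
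these two halves separately.
\end{proof}

A walk is \emph{reduced} if it has no subwalk $(a,a)$ or $(a,b,a)$. We \emph{reduce}
a walk by replacing such subwalks with $(a)$ until none remain.

\begin{fact}\label{fact:red}
In a triangle-free graph, every walk is homotopic to exactly one reduced walk.
\end{fact}
\begin{proof}
Reducing gives existence. For uniqueness, orient the non-loop edges and take them as
generators of a free group. A walk spells a word in this group, with loops
contributing nothing. In a replacement $(a,b,c)\leftrightarrow(a,c)$ two of $a,b,c$
are equal, so homotopic walks spell the same group element. Reduced walks spell
reduced words, and distinct reduced words are distinct elements of a free group
\cite[Chapter~I]{LS}. So homotopic reduced walks spell the same word from the same
vertex, and are equal.
\end{proof}

\section{Reduction to essential $H$-colouring}\label{sect:essential}

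Until the end of Section~\ref{sect:main}, $H$ is connected and triangle-free. Call
$\phi:G\to H$ \emph{essential} if $\phi(W)$ is essential for some closed walk $W$ of
$G$.

\begin{lemma}\label{lem:crit}
For connected $G$, the graph $\bHom(G,H)$ is disconnected if and only if some
$H$-colouring of $G$ is essential.
\end{lemma}
\begin{proof}
Let $E$ be the reflexive edge on $\{0,1\}$. If $\phi\sim\psi$, then
$(0,v)\mapsto\phi(v)$, $(1,v)\mapsto\psi(v)$ is a homomorphism $E\times G\to H$. For
a closed walk $W$ of $G$, the walks $0\times W$ and $1\times W$ are conjugate by
Fact~\ref{fact:prod}, so $\phi(W)$ and $\psi(W)$ are conjugate. Thus no essential
colouring is in the component of a constant map.

As $H$ is connected, the constant maps all lie in one component. It remains to join
an inessential $\phi$ to one of them. Fix a vertex $o$ of $G$. For walks $P$ and $Q$
from $o$ to $v$, the walk $\phi(PQ^{-1})$ is contractible, so $\phi(P)$ and $\phi(Q)$
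reduce to the same walk $R_v$. Let $r_v$ be its length, and let $\phi_k(v)$ be the
vertex it reaches after $\min(k,r_v)$ steps.

If $u\sim v$, then $R_v$ is the reduction of $R_u\,(\phi(u),\phi(v))$. So $R_u$ and
$R_v$ are equal, or one extends the other by a single step. For $|k-l|\leq1$, the
vertices $\phi_k(u)$ and $\phi_l(v)$ therefore lie at most one step apart on the
longer of the two, and so are adjacent. Hence $\phi_0,\phi_1,\dots$ is a walk in
$\bHom(G,H)$. It starts at a constant map and eventually reaches $\phi$.
\end{proof}

\begin{corollary}\label{cor:coNP}
$\Mix(H)$ is in $\coNP$.
\end{corollary}
\begin{proof}
The graph $\bHom(G,H)$ is the product of the Hom-graphs of the components of $G$, so
we may assume that $G$ is connected. An essential colouring $\phi$ is then a
certificate of disconnectedness. To check it, apply Fact~\ref{fact:gen} with shortest
paths $P_v$. By Fact~\ref{fact:red}, $\phi$ is essential exactly when one of the
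walks $\phi(C_{uv})$ reduces to a walk of positive length.
\end{proof}

\section{The torus gadget}\label{sect:gadget}

Let $Z$ be a cycle of length $g\geq4$ on $\{0,\dots,g-1\}$, with arithmetic modulo
$g$. A \emph{torus} is a power $Z^I$ for a finite set $I$, and its \emph{origin} is
the point $0$. For $J\subseteq I$ let $e_J$ be the indicator vector of $J$, and let
$D_J$ be the closed walk $(0,e_J,2e_J,\dots,ge_J)$. The walks $D_i=D_{\{i\}}$ are the
\emph{axes} of the torus and $D_I$ is its \emph{diagonal}.

\begin{fact}\label{fact:axes}
The walk $D_J$ is homotopic to the product of the axes $D_j$ with $j\in J$. Every
closed walk at the origin is homotopic to a product of axes and their reverses.
\end{fact}
\begin{proof}
By Fact~\ref{fact:prod} it is enough to compare projections. This gives the first
claim at once. For the second, the $i$th projection of the walk reduces to the walk
that goes $k_i$ times around $Z$, for some integer $k_i$. So the walk is homotopic to
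$\prod_i D_i^{k_i}$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:gadget}
Let $g$ be the length of a shortest cycle of $H$, and let $f:Z^3\to H$ be a
homomorphism. Either the three axes and the diagonal all have contractible images, or
the diagonal and exactly one axis have essential images.
\end{lemma}
\begin{proof}
If the axes have contractible images, then by Fact~\ref{fact:axes} so does the
diagonal. So assume that $f(D_1)$, say, is essential. It reduces to a closed walk of
positive length, and a shortest closed subwalk of positive length in this reduced
walk is a cycle. As $f(D_1)$ has length only $g$, it must itself be this cycle.
Writing $f_q(t)=f(t,q)$ for $t\in Z$ and $q\in Z^2$, we get that $f_0$ is injective.

Suppose that $f_q$ is injective and $q'\sim q$. Then $f_{q'}(t)$ is adjacent to each
of $f_q(t-1)$, $f_q(t)$ and $f_q(t+1)$. Since $H$ has no triangles,
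\[
 f_{q'}(t)\in\{f_q(t-1),f_q(t)\}\cap\{f_q(t),f_q(t+1)\}=\{f_q(t)\}.
\]
So $f_{q'}=f_q$. As $Z^2$ is connected, $f$ depends only on the first coordinate. It
is therefore constant on $D_2$ and $D_3$, and it takes the diagonal to $f(D_1)$.
\end{proof}

We now say how tori will be glued.

\begin{definition}
A map $\mu:Z^I\to Z^J$ is a \emph{coordinate map} if each of its components is either
a projection $p\mapsto p_i$ or the constant $0$. Take finitely many disjoint tori and
a list of coordinate maps between them. Identify all the origins, and identify $p$
with $\mu(p)$ for each listed map $\mu$ and each point $p$ of its domain. The
resulting graph, whose edges are the images of the edges of the tori, is an
\emph{amalgam}.
\end{definition}

Points and walks of the tori keep their names in the amalgam. An $H$-colouring of an
amalgam is just a family of $H$-colourings of its tori that agree on identified
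points.

\begin{lemma}\label{lem:glue}
An amalgam is connected, and each of its closed walks is conjugate to a product of
axes of its tori and their reverses.
\end{lemma}
\begin{proof}
For a point $p$ of a torus, let $P_p$ be the walk from $0$ to $p$ whose $t$th vertex,
for $t=0,\dots,g-1$, has coordinates $\min(p_i,t)$. A coordinate map $\mu$ takes
$P_p$ to $P_{\mu(p)}$. So identified points give the same walk in the amalgam, and we
have a walk $P_v$ from the origin to each vertex $v$. Every edge $uv$ of the amalgam
comes from one torus, and then $C_{uv}=P_u\,(u,v)\,P_v^{-1}$ is the image of a closed
walk at the origin of that torus. Now apply Facts~\ref{fact:gen} and~\ref{fact:axes}.
\end{proof}

\section{The main construction}\label{sect:main}

We reduce from the following problem, which is $\NP$-complete (\cite{Schaefer}; see
\cite[Problem LO4]{GJ}).

\begin{problem*}[1-in-3 satisfiability]
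\instance{A set $X$ of variables and a family of three-element subsets of $X$, called
clauses.}
\decision{Is there a \emph{solution}, that is, a map $\sigma:X\to\{0,1\}$ that takes
the value $1$ exactly once on each clause?}
\end{problem*}

We may assume that $X$ is nonempty and that every variable is in a clause. Let $Z$ be
a shortest cycle of $H$.

\begin{construction}\label{const:main}
Take a copy $Z_*$ of $Z$, and a copy $Z_x$ of $Z$ for each variable $x$. For each
clause $\{x,y,z\}$, listed in some order, take a new copy of $Z^3$, and for every $t$
identify its points
\[
 (t,0,0),\qquad (0,t,0),\qquad (0,0,t),\qquad (t,t,t)
\]
with the vertex $t$ of $Z_x$, $Z_y$, $Z_z$ and $Z_*$ respectively. Call the resulting
graph $G_*$.
\end{construction}

The graph $G_*$ is an amalgam, and each axis of each of its tori is $Z_*$ or some
$Z_x$.

\begin{proposition}\label{prop:main}
The following are equivalent.
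\begin{enumerate}
\item Some $H$-colouring of $G_*$ is essential.
\item Some $H$-colouring of $G_*$ takes $Z_*$ to an essential walk.
\item The instance has a solution.
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{(1) $\Rightarrow$ (2).} If $\phi$ is essential, then by Lemma~\ref{lem:glue}
either $\phi(Z_*)$ or some $\phi(Z_x)$ is essential. In the second case,
Lemma~\ref{lem:gadget}, applied to the torus of a clause containing $x$, shows that
$\phi(Z_*)$ is essential as well.

\textbf{(2) $\Rightarrow$ (3).} Let $\phi(Z_*)$ be essential, and put $\sigma(x)=1$
exactly when $\phi(Z_x)$ is essential. The torus of each clause has $Z_*$ as its
diagonal, so $\sigma$ is a solution by Lemma~\ref{lem:gadget}.

\textbf{(3) $\Rightarrow$ (1).} Let $\sigma$ be a solution. Map $Z_*$ to the cycle
$Z$ of $H$ by the identity. Map $Z_x$ by the identity if $\sigma(x)=1$, and to $0$
otherwise. Map the torus of each clause to $Z$ by projecting onto the coordinate of
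its one variable of value $1$. These maps agree on identified points, so they define
an $H$-colouring of $G_*$. It takes $Z_*$ to a reduced walk of positive length, which
is essential by Fact~\ref{fact:red}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
The graph $G_*$ is connected, has at most $g^3$ vertices per clause, and can be built
in polynomial time. By Lemma~\ref{lem:crit} and Proposition~\ref{prop:main},
$\bHom(G_*,H)$ is connected if and only if the instance has no solution. So $\Mix(H)$
is $\coNP$-hard, and by Corollary~\ref{cor:coNP} it is $\coNP$-complete.
\end{proof}

\section{Non-flat $H$-colouring}\label{sect:nonflat}

Now let $H$ be any reflexive graph with $H_1(\bH)\neq0$; it may have triangles. For a
closed walk $W$ of $H$, let $[W]\in H_1(\bH)$ be the class of the sum of its non-loop
steps. This is additive on products and changes sign under reversal. A homotopy
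changes the sum only by boundaries of triangles, so homotopic walks, and hence
conjugate walks, have the same class. The classes of cycles generate $H_1(\bH)$, so
we may fix a cycle $Z$ of $H$ with $[Z]\neq0$. Its length $g$ is at least $4$.

Lemma~\ref{lem:gadget} can fail for such $H$, as the identity map of $H=Z^3$ shows.
The following weaker statement takes its place. Let $K=g\,|V(H)|$.

\begin{lemma}\label{lem:bound}
For any homomorphism $f:Z^m\to H$, fewer than $K$ of the axes satisfy
$[f(D_i)]\neq0$.
\end{lemma}
\begin{proof}
For $p\in Z^m$ and $0\leq i\leq m$ let
$F_i(p)=\{f(p+e_J)\mid J\subseteq\{1,\dots,i\}\}$. This is a clique of $H$ containing
$f(p)$, and for $i\geq1$ we have
\[
 F_i(p)=F_{i-1}(p)\cup F_{i-1}(p+e_{\{i\}}).
\]
Let $a_i$ be the average of $|F_i(p)|$ over all $p$. Then
$1=a_0\leq\dots\leq a_m\leq|V(H)|$, so it is enough to show that $[f(D_i)]\neq0$
implies $a_i\geq a_{i-1}+1/g$.

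The translates of $D_i$ partition $Z^m$ into cycles of length $g$. If
$a_i<a_{i-1}+1/g$, then on one of them, $L$, we have $F_i(p)=F_{i-1}(p)$ at every
point. So $F_{i-1}(p+e_{\{i\}})\subseteq F_{i-1}(p)$ all the way around $L$, and
these $g$ cliques are equal. Thus $f(L)$ lies in a clique and is contractible. By
Fact~\ref{fact:prod}, $L$ is conjugate to $D_i$, and so $[f(D_i)]=0$.
\end{proof}

Let $d=K^2+3$, and take an instance of 1-in-3 satisfiability with variable set $X$.
Call $U\subseteq X$ \emph{small} if $|U|\leq d$. Let $S_U$ be the set of maps
$s:U\to\{0,1\}$ that take the value $1$ exactly once on each clause contained in $U$.

\begin{construction}\label{const:NF}
Take a torus $Z^{S_U}$ for each small set $U$. For all small $U\subseteq U'$,
identify each point $p$ of $Z^{S_U}$ with the point of $Z^{S_{U'}}$ whose coordinate
at $s'\in S_{U'}$ is $p(s'|_U)$. Call the resulting amalgam $G'_*$.
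\end{construction}

\begin{proposition}\label{prop:NF}
The graph $G'_*$ has a non-flat $H$-colouring if and only if the instance has a
solution.
\end{proposition}
\begin{proof}
Given a solution $\sigma$, map each $p\in Z^{S_U}$ to the vertex $p(\sigma|_U)$ of
$Z\subseteq H$. These projections agree on identified points. The resulting colouring
is the identity on $Z^{S_\emptyset}=Z$, so it is not flat.

Conversely, let $\phi$ be non-flat. For small $U$ and $s\in S_U$, let $w_U(s)$ be the
class of the image of the axis $D_s$ of $Z^{S_U}$, and let
$L_U=\{s\in S_U\mid w_U(s)\neq0\}$. For small $U\subseteq U'$ this axis is identified
with the walk $D_J$ of $Z^{S_{U'}}$, where $J$ is the set of extensions of $s$ in
$S_{U'}$. So Fact~\ref{fact:axes} gives
\begin{equation}\label{eq:sum}
 w_U(s)=\sum_{s'\in S_{U'},\ s'|_U=s} w_{U'}(s').
\end{equation}
In particular, every member of $L_U$ has an extension in $L_{U'}$.

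Choose a small set $U'$ for which $m=|L_{U'}|$ is as large as possible. We have
$m\geq1$ by Lemma~\ref{lem:glue}, and $m<K$ by Lemma~\ref{lem:bound}. For each pair
of members of $L_{U'}$ choose a variable on which they differ, and let $U$ be the set
of chosen variables, so that $|U|\leq K^2$. The members of $L_{U'}$ have distinct
restrictions to $U$, and by \eqref{eq:sum} these restrictions all lie in $L_U$. Hence
$|L_U|=m$.

For any set $Y$ of at most three variables, $U\cup Y$ is small. Each of the $m$
members of $L_U$ has an extension in $L_{U\cup Y}$, and $|L_{U\cup Y}|\leq m$, so
each has exactly one. Fix $s\in L_U$, let $s_Y$ be its extension in $L_{U\cup Y}$,
and define $\sigma(x)=s_{\{x\}}(x)$. Let $Y$ be a clause and $x\in Y$. Then
$s_{\{x\}}$ has an extension in $L_{U\cup Y}$; as this also extends $s$, it is $s_Y$.
So $\sigma$ agrees on $Y$ with $s_Y\in S_{U\cup Y}$, and thus takes the value $1$
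exactly once on $Y$. Hence $\sigma$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NF}]
A colouring $\phi$ together with a cycle $C$ such that $[\phi(C)]\neq0$ is a
certificate, which is checked by arithmetic in the fixed finitely generated abelian
group $H_1(\bH)$. So $\NF(H)$ is in $\NP$. The graph $G'_*$ is made from at most
$(|X|+1)^d$ tori, each with at most $g^{2^d}$ points, where $g$ and $d$ depend only
on $H$. It can therefore be built in polynomial time, and Proposition~\ref{prop:NF}
shows that $\NF(H)$ is $\NP$-hard.
\end{proof}

\end{document}
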